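\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gHom}{\underline{Hom}}
\DeclareMathOperator{\gEnd}{\underline{End}}
\DeclareMathOperator{\gExt}{\underline{Ext}}
\DeclareMathOperator{\idim}{idim}
\DeclareMathOperator{\pdim}{pdim}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Lt}{\otimes^L_A}
\newcommand{\RHom}{R\!\gHom}
\newcommand{\fa}{\mathfrak{a}}

\begin{document}
\setcounter{tocdepth}{1}

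\title[Artin-Schelter Conditions and Balanced Dualizing Complexes]{Artin-Schelter Conditions and the Existence of Balanced Dualizing Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article, we show that the usual finiteness assumptions on AS-Gorenstein algebras follow from the conditions on Ext groups. Let $A$ be an indecomposable bounded-below locally finite $\mathbb{Z}$-graded algebra, and $S$ its quotient by the graded radical. Suppose that $\gExt^*_A(S,A)$ and $\gExt^*_{A^o}(S,A)$ are finite-dimensional and not both zero. We prove that $A$ is Ext-finite, that it has finite injective dimension on both sides, and that it has a balanced dualizing complex if it is noetherian. This answers a question of Mart\'inez-Villa. We then show that Van den Bergh's existence theorem needs finite local cohomological dimension on one side only. Finally, we construct finitely generated connected graded algebras which are left AS-Gorenstein but not right AS-Gorenstein.
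\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A $\mathbb{Z}$-graded algebra $A$ over a field $k$ is commonly graded if it is locally finite and bounded-below. Let $J$ be its graded Jacobson radical and $S=A/J$. Yekutieli \cite{Y} introduced balanced dualizing complexes and constructed them for noetherian connected graded AS-Gorenstein algebras. Li and Wu \cite[Theorem 1.2]{LW} extended this to noetherian commonly graded AS-Gorenstein algebras; see also \cite{IKU}.

The AS-Gorenstein hypothesis has three parts. The injective dimension of $A$ is $d$ on both sides, the Ext groups from simple modules to $A$ are concentrated in degree $d$, and these groups define a bijection between simple left and right modules. Mart\'inez-Villa asked whether the first part follows from the other two \cite[after Definition 6]{MV}. Our main result shows that a single numerical condition can replace all three in the existence theorem. It assumes neither that $A$ is noetherian nor that $A$ is finitely generated.

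\begin{theorem}[Theorem \ref{main}]\label{intro-main}
Let $A$ be an indecomposable commonly graded algebra. Suppose that $\bigoplus_i\gExt^i_A(S,A)$ and $\bigoplus_i\gExt^i_{A^o}(S,A)$ are finite-dimensional and not both zero. Then
\begin{itemize}
\item[(1)] $A$ is Ext-finite, and in particular finitely presented.
\item[(2)] $\idim_AA=\idim_{A^o}A<\infty$.
\item[(3)] $R=D(R\Gamma_A(A))$ is an invertible complex, and $R\Gamma_A(R)\cong D(A)\cong R\Gamma_{A^o}(R)$ in $\D(\Gr A^e)$.
\end{itemize}
If $A$ is noetherian, then $R$ is a balanced dualizing complex of $A$.
\end{theorem}

For indecomposable noetherian algebras, the hypothesis is also necessary for $A$ to have both finite self-injective dimension and a balanced dualizing complex.

The closest earlier results that we know start from some homological finiteness. Zhang \cite{Z} derived the Artin-Schelter condition from finite injective dimension and the $\chi$-condition. The Gorenstein criteria of \cite{DW} and \cite[Section 8]{LW} assume a balanced dualizing complex. Ext-finiteness is proved in \cite{SZ,MM} when the global dimension is finite, and it is a hypothesis in \cite[Theorem 3.12]{LW}.

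For Ext-finite algebras, vanishing in one degree beyond the depth is enough in Theorem \ref{intro-main} (see Theorem \ref{technical}). In particular, the AS-Gorenstein property can be read off from finitely many Ext groups.

\begin{theorem}[Theorem \ref{AS}]\label{intro-AS}
For an indecomposable commonly graded algebra $A$, the following are equivalent.
\begin{itemize}
\item[(1)] $A$ is AS-Gorenstein of dimension $d$.
\item[(2)] $\gExt^i_A(S,A)=0$ for $i\neq d$, $\gExt^d_A(S,A)$ is non-zero and finite-dimensional, and $\gExt^i_{A^o}(S,A)$ is finite-dimensional for $i\leqslant d$.
\item[(3)] $A$ is Ext-finite, and {\rm(2)} holds with the vanishing required only for $i<d$ and $i=d+1$.
\end{itemize}
If $A$ is connected graded, then ``$i\leqslant d$'' can be replaced by ``$i<d$''.
\end{theorem}

Beyond the Gorenstein case, the standard tool is the theorem of Van den Bergh \cite[Theorem 6.3]{VdB}. It asks for the $\chi$-condition and for finite local cohomological dimension, each on both sides. Our method removes one of these four hypotheses.

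\begin{theorem}[Theorem \ref{one-sided cd}]
A noetherian commonly graded algebra $A$ has a balanced dualizing complex if and only if $A$ and $A^o$ satisfy the $\chi$-condition and $\Gamma_A$ has finite cohomological dimension. Moreover, finite injective dimension follows from the other axioms of a balanced dualizing complex.
\end{theorem}

It is natural to hope that Theorem \ref{intro-AS} holds with no assumption on right modules, as it does for connected graded algebras of finite global dimension \cite[Proposition 3.1]{SZ}. This is false, even if the left injective dimension is finite. In fact the range $i<d$ is optimal for every $d\geqslant1$.

\begin{theorem}[Theorem \ref{counterexample}]
For any field $k$ and any $d\geqslant 1$, there is a connected graded $k$-algebra $A$, finitely generated in degree $1$, such that
\begin{itemize}
\item[(1)] $\idim_AA=d$, $\gExt^i_A(k,A)=0$ for $i\neq d$, and $\dim_k\gExt^d_A(k,A)=1$;
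\item[(2)] $\gExt^i_{A^o}(k,A)=0$ for $i<d-1$, and $\gExt^{d-1}_{A^o}(k,A)$ is infinite-dimensional.
\end{itemize}
\end{theorem}

These algebras are not noetherian. We do not know whether the assumption on right modules can be dropped for noetherian algebras. For comparison, Shaul \cite{Sh} has shown that finiteness of self-injective dimension is not left-right symmetric for general noetherian rings.

The proof of Theorem \ref{intro-main} has three steps. We first show that $R$ is invertible, using the idempotence of local cohomology, a viewpoint developed in \cite{VY}. We then obtain Ext-finiteness by an argument modelled on Brown's criterion for groups \cite{Br}. Finally, we split $R\Gamma_A(A)$ off a bounded complex of flat modules. This last step is a derived version of embedding a module in one of finite projective dimension, as in \cite{AB} and the proof of \cite[Theorem 1]{MV}. Related criteria for artin algebras and module-finite algebras are in \cite{Ho,HK}.

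Section \ref{sec-pre} fixes notation and compares left and right local cohomology. Section \ref{sec-inv} proves invertibility, and Section \ref{sec-ex} proves the main theorem. AS-Gorenstein algebras are treated in Section \ref{sec-AS}, and arbitrary noetherian algebras in Section \ref{sec-cd}. The counterexamples are constructed in Section \ref{sec-counter}.

\section{Preliminaries}\label{sec-pre}

\subsection{Notations and Conventions}
We follow the notation of \cite{LW}. Throughout, $A$ is commonly graded, $A^o$ is its opposite algebra and $A^e=A\otimes A^o$. Modules and homological dimensions are always graded. We call $A$ indecomposable if it is not a product of two non-zero graded algebras. Every commonly graded algebra is a finite product of indecomposable ones.

The words bounded-above and bounded-below refer to the internal grading. For complexes, $\D^{\geqslant m}$ and $\D^{\leqslant m}$ refer to cohomological degrees, $\tau$ is the smart truncation and $\sigma$ is the brutal truncation. We write $D=\gHom_k(-,k)$, and $\add M$ for the summands of finite sums of shifts of $M$.

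We use the following facts from \cite[Sections 2 and 3]{LW}. The algebra $S$ is finite-dimensional and graded semisimple, and $D(A)$ is the injective hull of ${}_AS$. Bounded-below modules have projective covers. The algebra $A$ is \emph{Ext-finite} if ${}_AS$ has a resolution by finitely generated projective modules. In that case every finite-dimensional left or right module has such a resolution. A noetherian algebra satisfies the \emph{$\chi$-condition} if $\gExt^i_A(S,M)$ is finite-dimensional for all $i$ and all finitely generated $M$.

\begin{lemma}\label{split}
Let $f:X\to Y$ be a morphism in $\D(\Gr A)$, where $X$ is a bounded complex of injective modules in degrees $\leqslant s$. If the cone of $f$ lies in $\D^{\geqslant s}$, then $f$ is a split monomorphism.
\end{lemma}
\begin{proof}
The complex $X[1]$ consists of injective modules in degrees $<s$. So the connecting morphism from the cone to $X[1]$ is zero.
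\end{proof}

\subsection{Local Cohomology and Depth}
Let $\Gamma_A(M)$ be the sum of the finite-dimensional submodules of $M$. Thus
$$\Gamma_A(M)=\varinjlim\gHom_A(A/AA_{\geqslant m}A,M).$$
For finitely generated algebras this is the functor used in \cite{LW}. We call $M$ torsion if $\Gamma_A(M)=M$.

A bounded-above module $M$ is torsion, and it embeds in the bounded-above injective module $\gHom_k(A,M)$. Hence $R\Gamma_A(X)\cong X$ whenever $X\in\D^+(\Gr A)$ has bounded-above cohomologies.

For $X\in\D^+(\Gr A)$, put $\depth_AX=\inf\{i\mid\gExt^i_A(S,X)\neq0\}$, which may be $\infty$.

\begin{lemma}\label{depth}
Let $X\in\D^+(\Gr A)$ with $\depth_AX\geqslant m$.
\begin{itemize}
\item[(1)] $R\Gamma_A(X)\in\D^{\geqslant m}$.
\item[(2)] If $T\in\D^{\leqslant s}$ has torsion cohomologies, then $\RHom_A(T,X)\in\D^{\geqslant m-s}$. If $T$ and $X$ are complexes of bimodules, then also $\RHom_{A^e}(T,X)\in\D^{\geqslant m-s}$.
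\end{itemize}
\end{lemma}
\begin{proof}
In degrees $<m$, the terms of a minimal injective resolution of $X$ have zero socle, so they have no non-zero torsion submodule. This gives (1), and the first part of (2) when $T$ is a module. The general case follows by truncating $T$. For the last part, use $\RHom_{A^e}(T,X)\cong\RHom_{A^e}(A,\RHom_A(T,X))$.
\end{proof}

Part (2) of the next lemma is a truncated form of \cite[Corollary 4.8]{VdB} which does not need Ext-finiteness.

\begin{lemma}\label{compare}
Let $E\in\D^+(\Gr A^e)$, and suppose $\gExt^i_A(S,E)$ is finite-dimensional for $i<n$. Let $G=\tau_{<n}R\Gamma_A(E)$, and let $Q$ be the cone of $G\to E$.
\begin{itemize}
\item[(1)] Each $H^i(G)$ is a subquotient of a left module in $\add D(A)$, so it is locally finite and bounded-above. Moreover $\depth_AQ\geqslant n$.
\item[(2)] If $\gExt^i_{A^o}(S,E)$ is finite-dimensional for $i<n$, then $G\cong\tau_{<n}R\Gamma_{A^o}(E)$ in $\D(\Gr A^e)$, compatibly with the morphisms to $E$. Hence $\depth_{A^o}Q\geqslant n$.
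\item[(3)] If $\gExt^i_{A^o}(S,E)$ is finite-dimensional for $i<n-1$, then $\depth_{A^o}Q\geqslant n-1$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) Let $I$ be a minimal injective resolution of $E$ over $A$. For $i<n$ the socle of $I^i$ is finite-dimensional, so its injective hull lies in $\add D(A)$ and is torsion. This hull is therefore $\Gamma_A(I^i)$, and $I^i/\Gamma_A(I^i)$ is injective with zero socle. Thus $\depth_AI/\Gamma_A(I)\geqslant n$. Now use the triangle $\tau_{\geqslant n}\Gamma_A(I)\to Q\to I/\Gamma_A(I)\to$.

(2) Let $\mathcal T$ be the full subcategory of $\D(\Gr A^e)$ of objects in $\D^{\leqslant n-1}$ with bounded-above cohomologies. By (1) and Lemma \ref{depth}, $\RHom_{A^e}(T,Q)\in\D^{\geqslant1}$ for $T\in\mathcal T$. So $G$ lies in $\mathcal T$ and represents the functor $\Hom(-,E)$ on $\mathcal T$. By symmetry the same is true of $\tau_{<n}R\Gamma_{A^o}(E)$.

(3) Let $Q'$ be the cone of $\tau_{<n-1}G\to E$. By (2), $\depth_{A^o}Q'\geqslant n-1$. Put $Y=\RHom_{A^o}(S,Q)$. The triangle $H^{n-1}(G)[1-n]\to Q'\to Q\to$ shows that $Y\in\D^{\geqslant n-2}$, and that $H^{n-2}(Y)$ embeds in $\gHom_{A^o}(S,H^{n-1}(G))$. So $H^{n-2}(Y)$ is a bounded-above left module. On the other hand,
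$$\RHom_A(S,Y)\cong\RHom_{A^o}(S,\RHom_A(S,Q))\in\D^{\geqslant n}.$$
Hence $H^{n-2}(Y)$ has zero socle, and so it vanishes.
\end{proof}

\begin{lemma}\label{flat model}
Suppose $A$ is Ext-finite. Then there is a complex $L$ of flat right $A$-modules in degrees $\geqslant0$ such that $R\Gamma_A(E)\cong L\otimes_AE$ in $\D(\Gr A^o)$ for every bounded complex $E$ of bimodules. Here the tensor product is not derived.
\end{lemma}
\begin{proof}
Choose resolutions $P(m)\to A/AA_{\geqslant m}A$ by finitely generated projective modules, and lift the natural surjections to maps $P(m+1)\to P(m)$. Let $L=\varinjlim\gHom_A(P(m),A)$. For an injective resolution $E\to I$ over $A^e$, there are quasi-isomorphisms
\[
L\otimes_AE=\varinjlim\gHom_A(P(m),E)\longrightarrow\varinjlim\gHom_A(P(m),I)\longleftarrow\Gamma_A(I).\qedhere
\]
\end{proof}

We will combine Lemma \ref{flat model} with the following observation.

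\begin{lemma}\label{flat dual}
If $X\in\D(\Gr A^o)$ is a direct summand of a bounded complex of flat modules in degrees $\geqslant0$, then $\idim_AD(X)\leqslant0$.
\end{lemma}
\begin{proof}
For every module $M$, we have $\RHom_A(M,D(X))\cong D(X\Lt M)\in\D^{\leqslant0}$.
\end{proof}

\subsection{Dualizing Complexes and Invertible Complexes}
For $R\in\D^b(\Gr A^e)$, denote the homothety morphisms by
$$\Phi:A\to\RHom_A(R,R)\quad\text{and}\quad\Phi^o:A\to\RHom_{A^o}(R,R).$$

\begin{definition}[\cite{Y}]\label{def-dc}
For noetherian $A$, the complex $R$ is a \emph{balanced dualizing complex} if
\begin{itemize}
\item[(1)] $\idim_AR$ and $\idim_{A^o}R$ are finite;
\item[(2)] each $H^i(R)$ is finitely generated on either side;
\item[(3)] $\Phi$ and $\Phi^o$ are isomorphisms;
\item[(4)] $R\Gamma_A(R)\cong D(A)\cong R\Gamma_{A^o}(R)$ in $\D(\Gr A^e)$.
\end{itemize}
\end{definition}

The following results are \cite[Theorems 5.1 and 6.3]{VdB}. For their commonly graded form, see \cite[Section 2]{LW}.

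\begin{theorem}\label{VdB}
Let $A$ be noetherian.
\begin{itemize}
\item[(1)] If $\Gamma_A$ has finite cohomological dimension, then $\RHom_A(M,D(R\Gamma_A(A)))\cong D(R\Gamma_A(M))$, naturally in the complex $M$ of modules or of bimodules.
\item[(2)] $A$ has a balanced dualizing complex exactly when $A$ and $A^o$ satisfy the $\chi$-condition and $\Gamma_A$ and $\Gamma_{A^o}$ have finite cohomological dimension.
\end{itemize}
\end{theorem}

We call $R$ \emph{invertible} if it is perfect on both sides and $\Phi,\Phi^o$ are isomorphisms. Then $\RHom_A(R,A)$ and $\RHom_{A^o}(R,A)$ are a left and a right inverse of $R$ under $\Lt$. So they are isomorphic, and we denote them by $R^{-1}$. This complex is perfect on both sides, and
$$\pdim_AR=\sup R^{-1}=\pdim_{A^o}R.$$
Since $\RHom_A(M,A)\cong\RHom_A(M,R)\Lt R^{-1}$, we also have
\begin{equation}\label{idim bound}
\idim_AR\leqslant0\ \Longrightarrow\ \idim_AA\leqslant\sup R^{-1}.
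\end{equation}

\section{Invertibility of the Dual of Local Cohomology}\label{sec-inv}

In this section we fix an integer $n$ and assume the following condition.
\begin{itemize}
\item[$(\mathbf H_n)$] $\gExt^i_A(S,A)$ is finite-dimensional for all $i<n$, non-zero for some $i<n$, and zero for $i=n$.
\end{itemize}
Put $G=\tau_{<n}R\Gamma_A(A)$ and $R=D(G)$. Let $\eta:G\to A$ be the natural morphism and $Q$ its cone.

\begin{lemma}\label{G}
\begin{itemize}
\item[(1)] In $\D(\Gr A)$, $G$ is non-zero and isomorphic to a complex of modules of $\add D(A)$ in degrees $0,\dots,n-1$. In $\D(\Gr A^o)$, $R$ is isomorphic to a complex of finitely generated projective modules in degrees $1-n,\dots,0$.
\item[(2)] If $T$ is a complex of torsion left modules, then $\Hom_{\D(\Gr A)}(T,\eta)$ is injective.
\end{itemize}
\end{lemma}
\begin{proof}
Let $I$ be a minimal injective resolution of ${}_AA$. Then $\Gamma_A(I^n)=0$, so $G\cong\sigma_{<n}\Gamma_A(I)$ is a direct summand of the complex $\Gamma_A(I)$. Its terms lie in $\add D(A)$, and $\gExt^i_A(S,G)\cong\gExt^i_A(S,A)$ for $i<n$. This proves (1).

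Morphisms in $\D(\Gr A)$ to $I$ or to $\sigma_{<n}\Gamma_A(I)$ are homotopy classes of chain maps. So (2) follows from $\gHom_A(T,I)=\gHom_A(T,\Gamma_A(I))$.
\end{proof}

Represent $G$ by a right-bounded complex of projective $A^e$-modules, and $\eta$ by a chain map. Define morphisms of complexes of bimodules
$$\theta=D(\eta):D(A)\to R,\qquad \ev:R\otimes_AG\to D(A),\quad \ev(f\otimes g)(a)=f(ga).$$
Under the adjunction $D(R\otimes_AG)\cong\gHom_{A^o}(R,R)$, the morphism $D(\ev)$ becomes $\Phi^o$.

\begin{lemma}\label{identity}
We have $\theta\circ\ev=R\Lt\eta$ in $\D(\Gr A^o)$. If $\depth_AQ=\infty$, then this equality holds in $\D(\Gr A^e)$.
\end{lemma}
\begin{proof}
Define $\Delta:G\otimes_AG\to G$ by $\Delta(g\otimes g')=g\eta(g')-\eta(g)g'$. Then $\eta\Delta=0$. The first factor $G$ is quasi-isomorphic to a complex of bimodules which are torsion on the left, and hence so is $G\otimes_AG$. By Lemma \ref{G}(2), $\Delta=0$ in $\D(\Gr A)$. Since $G\otimes_AG$ is a right-bounded complex of projective bimodules, $\Delta$ has a left $A$-linear null-homotopy.

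If $\depth_AQ=\infty$, then $\RHom_{A^e}(G\otimes_AG,Q)=0$ by Lemma \ref{depth}. In that case the homotopy can be chosen $A^e$-linear.

The map $\theta\circ\ev$ sends $f\otimes g$ to the functional $g'\mapsto f(g\eta(g'))$. The map $R\otimes\eta$ sends it to $g'\mapsto f(\eta(g)g')$. So their difference is the composite
$$D(G)\otimes_AG\xrightarrow{D(\Delta)\otimes G}D(G\otimes_AG)\otimes_AG\longrightarrow D(G),$$
whose second map is $h\otimes g\mapsto h(g\otimes-)$. The first map has a right $A$-linear, respectively $A^e$-linear, null-homotopy.
\end{proof}

\begin{proposition}\label{homothety}
\begin{itemize}
\item[(1)] If $\gExt^i_{A^o}(S,A)$ is finite-dimensional for $i<n-1$, then $\Phi^o$ is surjective on all cohomologies.
\item[(2)] If $\gExt^i_{A^o}(S,A)$ is finite-dimensional for $i<n$ and $A$ is indecomposable, then $\Phi^o$ is an isomorphism.
\end{itemize}
\end{proposition}
\begin{proof}
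(1) By Lemmas \ref{compare}(3) and \ref{depth}(1), the cone of
$$R\Gamma_{A^o}(\eta):G\cong R\Gamma_{A^o}(G)\to R\Gamma_{A^o}(A)$$
lies in $\D^{\geqslant n-1}$. By Lemmas \ref{G}(1) and \ref{split}, this morphism is a split monomorphism in $\D(\Gr A)$. Hence $R\Lt R\Gamma_{A^o}(\eta)$ is injective on cohomologies.

Since $R$ is perfect over $A^o$, the last morphism is isomorphic to $R\Gamma_{A^o}(R\Lt\eta)$. By Lemma \ref{identity}, this is $R\Gamma_{A^o}(\theta)\circ R\Gamma_{A^o}(\ev)$. The source and target of $\ev$ are bounded with bounded-above cohomologies, so $R\Gamma_{A^o}(\ev)\cong\ev$. Thus $\ev$ is injective on cohomologies, which is the dual of the assertion.

(2) Now $\depth_{A^o}Q\geqslant n$ by Lemma \ref{compare}(2). By Lemma \ref{G}(1), the cone $R\Lt Q$ of $R\Lt\eta$ has depth at least $1$ over $A^o$. The right-hand version of Lemma \ref{depth} then shows that $\theta=(R\Lt\eta)\circ s$ for some $s:D(A)\to R\Lt G$ in $\D(\Gr A^e)$. By Lemma \ref{identity},
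$$(R\Lt\eta)\circ(s\circ\ev-1)=0\quad\text{in }\D(\Gr A^o).$$
By (1), $R\Lt G$ is a torsion module placed in degree $0$. So it has no non-zero morphism to $R\Lt Q[-1]$, and $s\circ\ev=1$.

Dualizing, $H^0(\Phi^o)$ is a split epimorphism of bimodules. Its kernel is therefore generated by a central idempotent of degree $0$. The kernel is not $A$, because $R\neq0$. Hence it is zero.
\end{proof}

\begin{proposition}\label{invertible}
The complex $R$ is invertible in each of the following cases.
\begin{itemize}
\item[(a)] $A$ is indecomposable, $\gExt^i_{A^o}(S,A)$ is finite-dimensional for $i<n$, and $\gExt^n_{A^o}(S,A)=0$.
\item[(b)] $A$ is indecomposable, $\gExt^i_{A^o}(S,A)$ is finite-dimensional for $i<n$, and $\gExt^i_A(S,A)\neq0$ for only one $i<n$.
\item[(c)] $A$ is connected graded, and $\gExt^i_{A^o}(k,A)$ is finite-dimensional for $i<n-1$.
\end{itemize}
In cases {\rm(b)} and {\rm(c)}, $R\cong\omega[d]$ for an invertible bimodule $\omega$, where $d=\depth_AA$.
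\end{proposition}
\begin{proof}
(a) By Lemma \ref{compare}(2), $A^o$ also satisfies $(\mathbf H_n)$, with the same $G$. Apply Lemma \ref{G}(1) and Proposition \ref{homothety}(2) to both $A$ and $A^o$.

(b) Here $R\cong\omega[d]$, where $\omega_A$ is finitely generated projective, and $A\cong\gEnd_{A^o}(\omega)$. So $\gHom_{A^o}(\omega,-)$ is an equivalence $\add\omega_A\to\add A_A$ commuting with shifts. The two categories then have the same finite number of indecomposable objects, up to isomorphism and shift. Hence $\omega_A$ is a generator, and $\omega$ is invertible by Morita theory.

(c) Let $P$ be a minimal free resolution of $R$ over $A^o$, with extreme non-zero terms $P^a$ and $P^b$. A homogeneous map $P^a\to P^b$ whose image is not contained in $P^bJ$ gives a non-zero element of $\gExt^{b-a}_{A^o}(R,R)$. So $a=b$ by Proposition \ref{homothety}(1). Thus $R\cong\omega[d]$ with $\omega_A\cong\bigoplus_{j=1}^rA(l_j)$, and $A$ maps onto
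$$\gEnd_{A^o}(\omega)\cong\bigoplus_{i,j}A(l_i-l_j).$$
Comparing dimensions in each degree shows that $r=1$ and that this map is bijective.
\end{proof}

\section{Existence of Balanced Dualizing Complexes}\label{sec-ex}

We first give a criterion for Ext-finiteness.

\begin{lemma}\label{FP}
Let $G\to A\to Q\to$ be a triangle in $\D^b(\Gr A^e)$. If $G$ has bounded-above cohomologies and $Q\Lt S=0$, then $A$ is Ext-finite.
\end{lemma}
\begin{proof}
Let $P_\bullet\to S$ be a free resolution in which $P_0,\dots,P_j$ are finitely generated. Let $\Omega\subseteq P_j$ be the image of the differential $\partial$. By induction on $j$, it is enough to show that $\Omega$ is finitely generated.

Let $K$ be the subcomplex $P_j\to\cdots\to P_0$. Then $P_\bullet$ is the directed union of the subcomplexes $K'\supseteq K$ spanned by finitely many basis elements. Since $K$ is perfect,
$$\varinjlim_{K'}\Hom_{\D(\Gr A)}(K,Q\otimes_AK')=\Hom_{\D(\Gr A)}(K,Q\Lt S)=0.$$
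So for some $K'$ the composite $K\to K'\to Q\otimes_AK'$ vanishes. Then $K\to K'$ factors through $G\otimes_AK'$, whose cohomologies are bounded-above.

The map $H_j(K)\to H_j(K')$ is surjective, so $H_j(K')$ is bounded-above. It is also a subquotient of $P_j$, hence finite-dimensional. It contains $\Omega/\partial(K'_{j+1})$, and therefore $\Omega$ is finitely generated.
\end{proof}

\begin{theorem}\label{technical}
Suppose $A$ satisfies $(\mathbf H_n)$ and one of {\rm(a), (b), (c)} in Proposition \ref{invertible}. Suppose also that either $A$ is Ext-finite, or $\gExt^i_A(S,A)=0$ for all $i\geqslant n$. Let $d=\max\{i<n\mid\gExt^i_A(S,A)\neq0\}$. Then
\begin{itemize}
\item[(1)] $A$ is Ext-finite.
\item[(2)] $\idim_AA=\idim_{A^o}A=d$.
\item[(3)] $R=D(R\Gamma_A(A))$ is invertible, and $R\Gamma_A(R)\cong D(A)\cong R\Gamma_{A^o}(R)$ in $\D(\Gr A^e)$.
\item[(4)] For finite-dimensional modules ${}_AM$ and $N_A$,
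$$\RHom_A(M,A)\cong D(R\Lt M)\quad\text{and}\quad\RHom_{A^o}(N,A)\cong D(N\Lt R).$$
\end{itemize}
If $A$ is noetherian, then $R$ is a balanced dualizing complex of $A$.
\end{theorem}
\begin{proof}
Let $G$, $Q$ and $R=D(G)$ be as in Section \ref{sec-inv}. We will see that $G\cong R\Gamma_A(A)$. By Proposition \ref{invertible}, $R$ is invertible. In particular $\ev$ is an isomorphism.

\emph{Step 1: $A$ is Ext-finite.} We may assume that $\gExt^i_A(S,A)=0$ for all $i\geqslant n$. Lemma \ref{compare}(1), with arbitrarily large $n$, gives $\depth_AQ=\infty$. By Lemma \ref{identity}, the cone $D(Q)[1]$ of $\theta$ is isomorphic to $R\Lt Q$ in $\D(\Gr A^e)$. Therefore
$$D(Q\Lt S)[1]\cong\RHom_A(S,R\Lt Q)\cong\RHom_A(R^{-1}\Lt S,Q)=0,$$
because $R^{-1}\Lt S$ has finite-dimensional total cohomology. Now apply Lemma \ref{FP}.

\emph{Step 2: the injective dimensions are at most $d$.} Since $\RHom_A(S,G)\cong D(R\Lt S)$, we have $d=\pdim_{A^o}R$. Hence also $d=\pdim_AR=\sup R^{-1}$. So on either side, $G\cong D(R)$ is a bounded complex of injective modules in degrees $\leqslant d\leqslant n-1$.

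Let $L$ be as in Lemma \ref{flat model}. The cone of
$$G\to R\Gamma_A(A)\cong L\to\sigma_{\leqslant n}L$$
lies in $\D^{\geqslant n}$. By Lemma \ref{split}, $G$ is a direct summand of $\sigma_{\leqslant n}L$ in $\D(\Gr A^o)$. Lemma \ref{flat dual} gives $\idim_AR\leqslant0$, and \eqref{idim bound} gives $\idim_AA\leqslant d$.

Let $L^o$ be the corresponding complex for $A^o$. By Lemmas \ref{compare}(3) and \ref{depth}(1), the cone of
$$G\cong R\Gamma_{A^o}(G)\to R\Gamma_{A^o}(A)\cong L^o\to\sigma_{\leqslant n}L^o$$
lies in $\D^{\geqslant n-1}$. The same argument gives $\idim_{A^o}R\leqslant0$ and $\idim_{A^o}A\leqslant d$.

\emph{Step 3: proof of {\rm(2)} and {\rm(4)}.} By Step 2, $G\cong R\Gamma_A(A)$ and $\depth_AQ=\infty$. Hence
$$\RHom_A(M,A)\cong\RHom_A(M,G)\cong D(R\Lt M)$$
for every complex $M$ with finite-dimensional total cohomology.

Take $M=R^{-1}\Lt D(S)$, so that $\RHom_A(M,A)\cong S_A$. Let $P$ be a right-bounded resolution of $M$ by finitely generated projective modules, and $I$ a finite injective resolution of $A_A$. Then
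$$\RHom_{A^o}(S,A)\cong\gHom_{A^o}(\gHom_A(P,A),I)\cong I\otimes_AP\cong M$$
as complexes of vector spaces. So all the groups $\gExt^i_{A^o}(S,A)$ are finite-dimensional, and $\depth_{A^o}Q=\infty$ by Lemma \ref{compare}(2). The second isomorphism in (4) follows. Taking $N=S$ and using $\pdim_AR=d$, we get $\gExt^d_{A^o}(S,A)\neq0$. This completes (2).

\emph{Step 4: proof of {\rm(3)}.} Since $R$ is perfect on both sides,
$$\depth_A(Q\Lt R)=\depth_{A^o}(R\Lt Q)=\infty.$$
By Lemma \ref{depth}(1), $R\Gamma_A(R)\cong G\Lt R$ and $R\Gamma_{A^o}(R)\cong R\Lt G$. The Matlis duals of these complexes are $\RHom_A(R,R)\cong A$ and $\RHom_{A^o}(R,R)\cong A$. This proves (3).

If $A$ is noetherian, all the conditions of Definition \ref{def-dc} have now been checked.
\end{proof}

\begin{theorem}\label{main}
Let $A$ be indecomposable. Suppose $\bigoplus_i\gExt^i_A(S,A)$ and $\bigoplus_i\gExt^i_{A^o}(S,A)$ are finite-dimensional and not both zero. Then all the conclusions of Theorem \ref{technical} hold, with $n\gg0$.

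Conversely, the hypothesis on Ext groups holds if $A$ is noetherian, has finite injective dimension on both sides, and has a balanced dualizing complex.
\end{theorem}
\begin{proof}
By Lemma \ref{compare}(2), $R\Gamma_A(A)\cong R\Gamma_{A^o}(A)$, so both sums are non-zero. Thus $(\mathbf H_n)$ and (a) hold for $n\gg0$, and Theorem \ref{technical} applies.

For the converse, the sums are finite-dimensional by Theorem \ref{VdB}(2). They are non-zero because $\RHom_{A^o}(\RHom_A(S,A),A)\cong S$, and symmetrically.
\end{proof}

\section{Commonly Graded AS-Gorenstein Algebras}\label{sec-AS}

\begin{definition}[{\cite[Definition 3.3]{LW}}]\label{def-AS}
The algebra $A$ is \emph{AS-Gorenstein of dimension $d$} if
\begin{itemize}
\item[(1)] $\idim_AA=\idim_{A^o}A=d$;
\item[(2)] $\gExt^i_A(S,A)=\gExt^i_{A^o}(S,A)=0$ for $i\neq d$;
\item[(3)] $\gExt^d_A(-,A)$ and $\gExt^d_{A^o}(-,A)$ induce inverse bijections between the isomorphism classes of simple left and simple right modules.
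\end{itemize}
\end{definition}

\begin{theorem}\label{AS}
Let $A$ be indecomposable. The following are equivalent.
\begin{itemize}
\item[(1)] $A$ is AS-Gorenstein of dimension $d$.
\item[(2)] $\gExt^i_A(S,A)=0$ for $i\neq d$, $\gExt^d_A(S,A)$ is non-zero and finite-dimensional, and $\gExt^i_{A^o}(S,A)$ is finite-dimensional for $i\leqslant d$.
\item[(3)] $A$ is Ext-finite, and {\rm(2)} holds with the vanishing required only for $i<d$ and $i=d+1$.
\end{itemize}
If $A$ is connected graded, then ``$i\leqslant d$'' can be replaced by ``$i<d$''.
\end{theorem}
\begin{proof}
Clearly (1) implies (2). Assume (2) or (3). Then Theorem \ref{technical} applies with $n=d+1$, in case (b), or in case (c) if $A$ is connected graded. So $A$ is Ext-finite of injective dimension $d$ on both sides, and $R\cong\omega[d]$ with $\omega$ invertible.

By Theorem \ref{technical}(4), the Ext groups from finite-dimensional modules to $A$ are concentrated in degree $d$. There they are given by $M\mapsto D(\omega\otimes_AM)$ and $N\mapsto D(N\otimes_A\omega)$. These functors are dualities, and they are mutually inverse because
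$$D(D(\omega\otimes_AM)\otimes_A\omega)\cong\gHom_A(\omega,\omega\otimes_AM)\cong M.$$
Hence (1) and (3) hold.
\end{proof}

Applying Theorem \ref{AS} to each indecomposable factor gives the following answer to the question in \cite{MV}.

\begin{corollary}
Conditions {\rm(2)} and {\rm(3)} of Definition \ref{def-AS} imply condition {\rm(1)}. They also imply that $A$ is Ext-finite.
\end{corollary}

We also obtain a No-Hole theorem for the module $A$. Unlike the one in \cite[Section 8]{LW}, it does not assume a dualizing complex.

\begin{corollary}\label{no hole}
Let $A$ be Ext-finite and connected graded, with $\gExt^i_A(k,A)$ and $\gExt^i_{A^o}(k,A)$ finite-dimensional for each $i$. If $A$ is not AS-Gorenstein, then $\gExt^i_A(k,A)\neq0$ for every integer $i\geqslant\depth_AA$.
\end{corollary}
\begin{proof}
If $\gExt^n_A(k,A)=0$ for some $n>\depth_AA$, then Theorem \ref{technical} applies in case (c). The proof of Theorem \ref{AS} then shows that $A$ is AS-Gorenstein.
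\end{proof}

\begin{example}
(1) In Theorem \ref{main}, it is not enough that the Ext groups vanish in high degrees. Rogalski and Sierra \cite{RS} constructed noetherian connected graded algebras of global dimension $4$ which are not AS-Gorenstein. By Corollary \ref{no hole} and Theorem \ref{VdB}(2), they have no balanced dualizing complex.

(2) The non-vanishing assumption in Theorem \ref{main} is needed. The algebra $A=k[t_1,t_2,\dots]$ with $\deg t_i=i$ has arbitrarily long regular sequences, so $\gExt^*_A(k,A)=0$. It is not Ext-finite.

(3) The vanishing in degree $d+1$ is needed in Theorem \ref{AS}(3). The algebra $k[s,t]/(s^2,st)$ has one-dimensional socle but is not Gorenstein.
\end{example}

\section{One-Sided Finiteness of Local Cohomological Dimension}\label{sec-cd}

In this section $A$ is noetherian. The splitting argument of Section \ref{sec-ex} also works for complexes that are not invertible.

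\begin{lemma}\label{semidual}
Let $R\in\D^b(\Gr A^e)$ with $R\Gamma_A(R)\cong D(A)$.
\begin{itemize}
\item[(1)] In $\D(\Gr A^o)$, $D(A)$ is a direct summand of $L'\otimes_AR$ for some bounded complex $L'$ of flat right modules in degrees $\geqslant0$.
\item[(2)] If $R$ has finitely generated cohomologies over $A^o$ and $\Phi^o$ is an isomorphism, then $\idim_AR\leqslant0$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) Represent $R$ by a bounded complex, and let $L$ be as in Lemma \ref{flat model}. For $m\gg0$, the cone of $D(A)\cong L\otimes_AR\to(\sigma_{\leqslant m}L)\otimes_AR$ lies in $\D^{\geqslant0}$. By Lemma \ref{split}, we can take $L'=\sigma_{\leqslant m}L$.

(2) Apply the endofunctor $\RHom_{A^o}(R,-)$ of $\D(\Gr A^o)$ to (1). We find that $D(R)$ is a direct summand of
$$\RHom_{A^o}(R,L'\otimes_AR)\cong L'\otimes_A\RHom_{A^o}(R,R)\cong L'.$$
The first isomorphism is tensor evaluation. It holds because $L'$ is bounded and flat, and $R$ has a resolution by finitely generated projective right modules. Since $R\cong D(D(R))$, Lemma \ref{flat dual} finishes the proof.
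\end{proof}

\begin{theorem}\label{one-sided cd}
\begin{itemize}
\item[(1)] In Definition \ref{def-dc}, conditions {\rm(2), (3), (4)} imply condition {\rm(1)}.
\item[(2)] $A$ has a balanced dualizing complex if and only if $A$ and $A^o$ satisfy the $\chi$-condition and $\Gamma_A$ has finite cohomological dimension.
\end{itemize}
\end{theorem}
\begin{proof}
(1) Apply Lemma \ref{semidual}(2) to $A$ and to $A^o$.

(2) Necessity is part of Theorem \ref{VdB}(2). For sufficiency, let $R=D(R\Gamma_A(A))\in\D^b(\Gr A^e)$. By Lemma \ref{compare}, $R\Gamma_{A^o}(A)\cong R\Gamma_A(A)$, and the cohomologies of $R$ are finitely generated on both sides. Theorem \ref{VdB}(1) gives $\idim_AR\leqslant0$. Applying that theorem to the bimodules $A/AA_{\geqslant m}A$ and taking the limit gives $R\Gamma_A(R)\cong D(A)$. Then $R\Gamma_{A^o}(R)\cong D(A)$ by Lemma \ref{compare}(2) with $E=R$.

Next, $\RHom_A(R,R)\cong D(R\Gamma_A(R))\cong A$ as complexes of bimodules. So the endomorphism ring of ${}_AR$ contains an element $u$, commuting with $\Phi(A)$, such that $a\mapsto\Phi(a)u$ is bijective. The identity is in the image of this map, so $u$ is a unit. Hence $\Phi$ is an isomorphism.

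By Lemma \ref{semidual} for $A^o$, we have $\idim_{A^o}R\leqslant0$. Moreover, $D(A)$ is a direct summand of $R\otimes_AL'$ in $\D(\Gr A)$, for a bounded complex $L'$ of flat left modules.

It remains to show that the cone $X$ of $\Phi^o$ is zero. This complex is bounded, with finitely generated cohomologies over $A$. The biduality morphism
$$N\to\RHom_A(\RHom_{A^o}(N,R),R)$$
is an isomorphism for $N=A$. Since $\idim_AR<\infty$, it is then an isomorphism for every bounded complex $N$ of right modules with finitely generated cohomologies. For $N=R$, it has $\RHom_A(\Phi^o,R)$ as a left inverse. Hence $\RHom_A(X,R)=0$, and
$$\RHom_A(X,R\otimes_AL')\cong\RHom_A(X,R)\otimes_AL'=0.$$
It follows that $D(X)\cong\RHom_A(X,D(A))=0$. So $X=0$.
\end{proof}

\section{One-Sided AS-Gorenstein Algebras}\label{sec-counter}

We construct a connected graded algebra $A$ with an exact sequence of right modules
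$$0\to A\to Z\to D(A)\to0,$$
in which $Z$ is flat and $Z=ZJ$. Its Matlis dual will be an injective resolution of ${}_AA$.

Let $F=k\langle x,y,u,v,w\rangle$, with all generators of degree $1$. Define a linear map $\delta:F\to F\otimes F$ on words $a$ by
$$\delta(a)=\sum_{a=pxq}py\otimes q,$$
where the sum runs over the occurrences of $x$ in $a$. It preserves degrees, and
\begin{equation}\label{delta}
\delta(ab)=\delta(a)(1\otimes b)+(a\otimes1)\delta(b),\qquad(\delta\otimes1)\delta=(1\otimes\delta)\delta.
\end{equation}
Indeed, both sides of the second identity send $a$ to $\sum_{a=pxqxr}py\otimes qy\otimes r$. Thus $F$ is an infinitesimal bialgebra in the sense of \cite{Ag}.

Call a graded ideal $\fa$ \emph{admissible} if $yF_1\subseteq\fa\subseteq F_{\geqslant2}$ and $\delta(\fa)\subseteq\fa\otimes F+F\otimes\fa$. By \eqref{delta}, the last condition can be checked on generators of $\fa$.

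For admissible $\fa$, the map $\delta$ descends to $B=F/\fa$. By the first identity in \eqref{delta}, the space $Z(B)=B\oplus D(B)$ is a right $B$-module under
$$(b,f)\circ a=\big(ba+(f\otimes1)\delta(a),\ fa\big),\qquad\text{where }(fa)(c)=f(ac).$$
It is an extension of $D(B)$ by $B$. We write $f$ for $(0,f)$. If $y^*\in D(B_1)$ is the dual basis vector of $y$, then $y^*\circ x=(1,0)$. So $Z(B)$ is generated by its subspace $D(B)$.

\begin{lemma}\label{closure}
Suppose $\sum_jf_j\circ a_j=0$, with $f_j\in D(B)$ and $a_j\in B$. Let $g\in D(B)$ and $c_j=(1\otimes g)\delta(a_j)$. Then $\sum_jf_j\circ c_j=0$.
\end{lemma}
\begin{proof}
Put $b=\sum_j(f_j\otimes1)\delta(a_j)$, which is zero by assumption. By the second identity in \eqref{delta}, the first component of $\sum_jf_j\circ c_j$ is $(1\otimes g)\delta(b)=0$.

Since $c_j\in By$, we have $c_jB_{\geqslant1}=0$. So $f_jc_j=f_j(c_j)\varepsilon$, where $\varepsilon$ is the augmentation. The second component is therefore $\sum_jf_j(c_j)\varepsilon=g(b)\varepsilon=0$.
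\end{proof}

\begin{proposition}\label{flat Z}
There is an admissible ideal $\fa$, contained in the ideal generated by $v$ and $yF_1$, such that the right module $Z=Z(A)$ over $A=F/\fa$ is flat and satisfies $Z=Z\circ A_{\geqslant1}$.
\end{proposition}
\begin{proof}
Call the words $vu^awu^bw$ with $a,b\geqslant0$ \emph{code words}. They are killed by $\delta$, and none of them is a proper prefix of another. Neither $y$ nor $v$ occurs in a code word after the first position. There are $N-2$ code words of each degree $N\geqslant3$.

\emph{Step 1: the ideals.} Let $\fa_0$ be generated by $yF_1$. It is admissible, as $\delta(yx)=yy\otimes1$. Put $N_0=1$.

Given an admissible ideal $\fa_{r-1}$ and an integer $N_{r-1}\geqslant r$, let $B=F/\fa_{r-1}$. Choose a basis $f_1,\dots,f_s$ of $D(B_{\leqslant r})$ with $f_j\in D(B_{m_j})$. Choose $N_r>N_{r-1}+r$ so large that there are distinct code words $n_1,\dots,n_s$ with $\deg n_j=N_r-m_j$. Their degrees exceed $N_{r-1}$, so they differ from the code words of all earlier stages.

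Let $\fa_r$ be generated by $\fa_{r-1}$ and all homogeneous elements
\begin{equation}\label{relations}
\sum_jn_ja_j\quad(a_j\in F)\qquad\text{such that}\qquad\sum_jf_j\circ a_j=0\ \text{ in }Z(B).
\end{equation}
We have $\delta(\sum_jn_ja_j)=\sum_j(n_j\otimes1)\delta(a_j)$. By Lemma \ref{closure}, the image of this element in $B\otimes B$ lies in $(\fa_r/\fa_{r-1})\otimes B$. So $\fa_r$ is admissible. It agrees with $\fa_{r-1}$ in degrees $\leqslant N_{r-1}$.

Put $\fa=\bigcup_r\fa_r$. This ideal is admissible, and agrees with $\fa_r$ in degrees $\leqslant N_r$.

\emph{Step 2: a common generator.} Fix a stage $r$. Define a functional $\varphi$ on $F_{N_r}$ by $\varphi(n_jq)=f_j(q)$ for words $q$ of degree $m_j$, and by zero on the words that begin with no $n_j$. We claim that $\varphi$ kills $\fa_r$.

Consider an element $p\rho q$ of degree $N_r$, where $p,q$ are words and $\rho$ is one of the listed generators of $\fa_r$. Every word of $\rho$ begins with $y$ or with a code word. There are four cases.
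\begin{itemize}
\item Suppose $p=n_jp'$. Then $p'\rho q\in\fa_r$ has degree $m_j\leqslant N_{r-1}$, so it lies in $\fa_{r-1}$. Hence $\varphi(p\rho q)=f_j(p'\rho q)=0$.
\item Suppose $p$ is non-empty and begins with no $n_j$. In each word of $p\rho q$, the letter following $p$ is $y$ or $v$. So none of these words begins with an $n_j$.
\item Suppose $p$ is empty and $\rho$ comes from an earlier stage. Again no word of $\rho q$ begins with an $n_j$.
\item Suppose $p$ is empty and $\rho$ is as in \eqref{relations}. Then $\varphi(\rho q)=(\sum_jf_ja_j)(q)=0$.
\end{itemize}
This proves the claim. Thus $\varphi\in D(A)$, and $\varphi\circ n_j=f_j$ in $Z$ because $\delta(n_j)=0$.

\emph{Step 3: flatness.} Let $\sum_iz_i\circ b_i=0$ be a homogeneous relation in $Z$. Since $D(A)$ generates $Z$, at a sufficiently late stage $r$ we can write $z_i=\sum_jf_j\circ c_{ji}$, in such a way that the elements $a_j=\sum_ic_{ji}b_i$ have degree at most $r$.

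The algebras $A$ and $B=F/\fa_{r-1}$ agree in these degrees. So $\sum_jf_j\circ a_j=0$ already holds in $Z(B)$, and hence $\sum_jn_ja_j=0$ in $A$. With $e_i=\sum_jn_jc_{ji}\in A_{\geqslant1}$, we obtain
$$z_i=\varphi\circ e_i\quad\text{and}\quad\sum_ie_ib_i=0.$$
This is the equational criterion for flatness. Step 2 also shows that $D(A)\subseteq Z\circ A_{\geqslant1}$, so $Z=Z\circ A_{\geqslant1}$.
\end{proof}

\begin{theorem}\label{counterexample}
Let $A$ be as in Proposition \ref{flat Z}, let $d\geqslant1$, and put $\Lambda=A\otimes k[t_1,\dots,t_{d-1}]$ with $\deg t_i=1$. Then
\begin{itemize}
\item[(1)] $\idim_\Lambda\Lambda=d$, $\gExt^i_\Lambda(k,\Lambda)=0$ for $i\neq d$, and $\dim_k\gExt^d_\Lambda(k,\Lambda)=1$.
\item[(2)] $\gExt^i_{\Lambda^o}(k,\Lambda)=0$ for $i<d-1$, and $\gExt^{d-1}_{\Lambda^o}(k,\Lambda)$ is infinite-dimensional.
\end{itemize}
\end{theorem}
\begin{proof}
Since $Z$ is flat, $D(Z)$ is injective. Its socle is $D(Z/Z\circ A_{\geqslant1})=0$. So
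$$0\to A\to D(Z)\to D(A)\to0$$
is an injective resolution of ${}_AA$. This gives (1) for $d=1$.

The algebra $A$ maps onto $k\langle x,y\rangle/(yx,y^2)$. So the elements $x^iy$ with $i\geqslant0$ are linearly independent in $A$. They are annihilated on the right by $A_{\geqslant1}$, which gives (2) for $d=1$.

In general, the $t_i$ form a central regular sequence. By Rees' lemma, $\gExt^i_\Lambda(k,\Lambda)$ is a shift of $\gExt^{i-d+1}_A(k,A)$, and likewise on the right. Finally, $D(\Lambda)\cong D(A)\otimes D(k[t_1,\dots,t_{d-1}])$ has flat dimension at most $1+(d-1)$ as a right $\Lambda$-module. Hence $\idim_\Lambda\Lambda\leqslant d$, and equality holds since $\gExt^d_\Lambda(k,\Lambda)\neq0$.
\end{proof}

\begin{thebibliography}{VdB}

\bibitem[Ag]{Ag} M. Aguiar, \emph{Infinitesimal Hopf algebras}, Contemp. Math. 267 (2000), 1--29.

\bibitem[AB]{AB} M. Auslander and R.-O. Buchweitz, \emph{The homological theory of maximal Cohen-Macaulay approximations}, M\'em. Soc. Math. France 38 (1989), 5--37.

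\bibitem[Br]{Br} K. S. Brown, \emph{Finiteness properties of groups}, J. Pure Appl. Algebra 44 (1987), 45--75.

\bibitem[DW]{DW} Z.-C. Dong and Q.-S. Wu, \emph{Non-commutative Castelnuovo-Mumford regularity and AS-regular algebras}, J. Algebra 322 (2009), 122--136.

\bibitem[Ho]{Ho} M. Hoshino, \emph{Algebras of finite self-injective dimension}, Proc. Amer. Math. Soc. 112 (1991), 619--622.

\bibitem[HK]{HK} M. Hoshino and H. Koga, \emph{Finiteness of selfinjective dimension for noetherian algebras}, Comm. Algebra 41 (2013).

\bibitem[IKU]{IKU} O. Iyama, Y. Kimura and K. Ueyama, \emph{Cohen-Macaulay representations of Artin-Schelter Gorenstein algebras of dimension one}, arXiv:2404.05925.

\bibitem[LW]{LW} H. Li and Q.-S. Wu, \emph{Commonly graded algebras and their homological properties}, arXiv preprint, August 2025.

\bibitem[MV]{MV} R. Mart\'inez-Villa, \emph{Local cohomology and non commutative Gorenstein algebras}, arXiv:1211.0941.

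\bibitem[MM]{MM} H. Minamoto and I. Mori, \emph{The structure of AS-Gorenstein algebras}, Adv. Math. 226 (2011), 4061--4095.

\bibitem[RS]{RS} D. Rogalski and S. J. Sierra, \emph{Some projective surfaces of GK-dimension 4}, Compos. Math. 148 (2012), 1195--1237.

\bibitem[Sh]{Sh} L. Shaul, \emph{Gorenstein symmetry can fail for noetherian rings}, arXiv:2611.32871.

\bibitem[SZ]{SZ} D. R. Stephenson and J. J. Zhang, \emph{Growth of graded Noetherian rings}, Proc. Amer. Math. Soc. 125 (1997), 1593--1605.

\bibitem[VdB]{VdB} M. Van den Bergh, \emph{Existence theorems for dualizing complexes over non-commutative graded and filtered rings}, J. Algebra 195 (1997), 662--679.

\bibitem[VY]{VY} R. Vyas and A. Yekutieli, \emph{Weak proregularity, weak stability, and the noncommutative MGM equivalence}, J. Algebra 513 (2018), 265--325.

\bibitem[Y]{Y} A. Yekutieli, \emph{Dualizing complexes over noncommutative graded algebras}, J. Algebra 153 (1992), 41--84.

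\bibitem[Z]{Z} J. J. Zhang, \emph{Connected graded Gorenstein algebras with enough normal elements}, J. Algebra 189 (1997), 390--405.

\end{thebibliography}

\end{document}
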